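\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\OO{{\mathscr O}}
\def\HH{{\mathscr H}}
\def\NN{{\mathscr N}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Manifolds swept out by linear spaces]{On projective manifolds swept out by linear spaces below half the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the structure theory of projective $n$-folds swept out by $k$-planes from Sato's range $k\ge n/2$ to the range $k\ge n/3+50$. For a maximal covering family there are three possibilities: the planes have trivial normal bundle and at most two pass through a general point, the manifold is fibred in complete intersections, or the normal bundle is the sum of $T_{\PP^k}(-1)$ and a trivial bundle. The ratio $1/3$ is optimal. It follows that every such manifold in $\PP^{2n-4}$ is a complete intersection. If in addition $k\ge 12n/25$, we show that the examples of Picard number one are linear spaces, complete intersections of quadrics and linear sections of Grassmann varieties of lines.
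\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective manifold swept out by large subvarieties of a simple kind tends to be fibred in manifolds of a simple kind. The model result is due to E. Sato \cite{Sa}, with one case completed by C. Novelli and G. Occhetta \cite{NO}: an $n$-fold swept out by $k$-planes with $k\ge n/2$ is a linear projective bundle, a quadric or a Grassmann variety of lines. There are analogues for quadrics \cite{BI}, for cubics \cite{Wa} and, assuming Hartshorne's conjecture, for hypersurfaces of any degree \cite{Su}. They all concern subvarieties of more than half the dimension.

Much less is known below that bound, even for linear spaces. Novelli and Occhetta treated $n=2k+1$ when the normal bundle is nef \cite[Theorem~1.1]{NO}. K. Watanabe removed the nefness assumption for $n=5$ \cite[Theorem~4.1]{Wa}, using the classification of Fano manifolds of coindex three. He also observed that nefness fails for the intersection of two quadrics.

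Here we reach one third of the dimension, with no assumption on the normal bundle. A covering family of $k$-planes on $X$ is called {\it maximal} if its general member lies in no $(k+1)$-plane of $X$. Any covering family can be replaced by a maximal one at the cost of increasing $k$.

\begin{them}\label{main}
Let $X\subset\PP^N$ be a projective manifold of dimension $n$, and let $\Lambda$ be a general member of a maximal covering family of $k$-planes, where $k\ge n/3+50$. Then one of the following holds.
\begin{enumerate}
\item $N_{\Lambda/X}$ is trivial, and at most two members of the family pass through a general point of $X$.
\item $X$ has a contraction of an extremal ray which contracts $\Lambda$, and whose general fibre $F$ is a complete intersection in its linear span. There are at most $\dim F-2k+1$ equations, each of degree at most $4$.
\item $N_{\Lambda/X}\cong T_\Lambda(-1)\oplus\OO^{n-2k}$, and $X$ has an almost holomorphic fibration which contracts $\Lambda$, and whose general fibre $F$ is a Fano manifold of Picard number $1$ and index $k+2$.
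\end{enumerate}
If $X$ has Picard number $1$, then $X=\Lambda$ in case {\rm (i)} and $X=F$ in the other cases.
\end{them}

In case (i), either $X$ or a double cover of $X$ is birationally a $\PP^k$-bundle. Two planes do occur, for $\PP^k\times\PP^k$-bundles whose monodromy exchanges the factors \cite[Section~3]{NO}. The coefficient $1/3$ cannot be lowered. Indeed $G(3,\CC^{k+3})$ has dimension $3k$ and carries a maximal covering family with normal bundle $T_\Lambda(-1)^2$, and it satisfies none of (i)--(iii).

One consequence is Hartshorne's conjecture for these manifolds, in codimension up to $n-4$ and not only below $n/2$.

\begin{cor}\label{hart}
Let $X\subset\PP^N$ be a projective $n$-fold swept out by $k$-planes with $k\ge n/3+50$. If $b_2(X)=b_4(X)=1$, and in particular if $N\le 2n-4$, then $X$ is a complete intersection.
\end{cor}

The bound on $N$ is sharp, since Grassmann varieties of lines project isomorphically into $\PP^{2n-3}$. Our second theorem identifies the fibres in a smaller range, which still goes below Sato's by a fixed proportion of $n$.

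\begin{them}\label{class}
In cases {\rm (ii)} and {\rm (iii)} of Theorem~\ref{main}, assume that $\dim F\le 25k/12$. Then in case {\rm (ii)} all the equations are quadrics. In case {\rm (iii)}, $(F,\OO_F(1))$ is isomorphic to a transversal linear section of $G(2,\CC^{\dim F-k+2})$ in its Pl\"ucker embedding.
\end{them}

\begin{cor}\label{prime}
Let $X\subset\PP^N$ be a projective manifold of Picard number $1$ and dimension $n\ge341$, swept out by $k$-planes with $k\ge 12n/25$. Then $X$ is a linear space, a complete intersection of quadrics in its span, or, up to isomorphic projection, a linear section of a Grassmann variety of lines. If $n=2k+1$, it is $\PP^n$, a quadric, an intersection of two quadrics or a hyperplane section of $G(2,\CC^{k+3})$.
\end{cor}

This is immediate from the two theorems, because $12n/25\ge n/3+50$. We do not identify $F$ in case (iii) when $\dim F>25k/12$, and we do not know whether degrees $3$ and $4$ occur in case (ii). The constants $50$ and $25/12$ have not been optimized.

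As in \cite{BI} and \cite{Wa}, we use lines to fibre $X$ in Fano manifolds of Picard number one. In our range the fibres have unbounded coindex, so no list of Fano manifolds is available. We classify the normal bundles instead (Theorem~\ref{bundle}). B\'ezout's theorem bounds their Chern roots by an absolute constant. Integrality in the Riemann--Roch formula then makes their classes combinations of boundedly many line bundles, and positivity singles out three types. For Theorem~\ref{class} we show that the degenerate planes cover a set of high codimension, and we identify the space of the remaining planes with an open subset of a projective space.

Several of the tools have a history. Restriction to the lines through a point and the associated bundles on the Grassmann variety belong to the theory of uniform bundles \cite{OSS}; see \cite{DGZ} for recent results. Our bundles need not be uniform. The integrality conditions are Schwarzenberger's, and they were used for splitting theorems in \cite{BV}. Extremal rays of Fano projectivizations are used in \cite{APW} and in T. Fedorov's work on complete intersections \cite{Fe}, and our use of hard Lefschetz follows \cite{W3} and \cite{dCM}. The flatness argument in Section~5 is of the kind used in \cite{Ye}.

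Section~2 collects the results that we quote and proves a splitting criterion. Section~3 classifies the normal bundles. Theorem~\ref{main} and Corollary~\ref{hart} are proved in Section~4, and Theorem~\ref{class} in Section~5. The ground field is $\CC$, and an $n$-fold is always smooth.

\section{Preliminaries}

We write $\PP_*(V)$ for the space of lines in $V$, and $\PP(E)$ for the bundle of one-dimensional quotients of $E$, with tautological class $\xi$. The hyperplane class and its pull-backs are denoted by $h$. Chern classes $c_i$ and Segre classes $s_i$ on $\PP^k$ are regarded as integers, with the convention $\sum s_ih^i=(\sum(-1)^ic_ih^i)^{-1}$. The class $[E]\in K(\PP^k)$ is determined by the rank and the Chern classes, and also by the Hilbert polynomial.

\subsection{Families of linear spaces}

A {\it covering family of $k$-planes} on $X\subset\PP^N$ is a reduced irreducible component $\HH$ of the Hilbert scheme of $k$-planes in $X$ whose members cover $X$. We denote the universal family by $\pi:U\to\HH$ and the evaluation by $e:U\to X$.

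Call a vector bundle $\NN$ on $\PP^k$ {\it admissible} if its sections generate it at a general point and $\NN^*(1)$ is globally generated. The second condition holds for the normal bundle of every $k$-plane in $X$. The first holds for a general member of a covering family, by generic smoothness of $e$.

\begin{lem}\label{summand}
If $\NN$ is admissible, then $H^0(\NN(-1))\otimes\OO(1)$ and $H^0(\NN^*)^*\otimes\OO$ are direct summands of $\NN$, through the natural maps.
\end{lem}

\begin{proof}
Both $\NN(-1)$ and $\NN^*$ are subsheaves of trivial bundles. Their sections are therefore constant vectors, and a linear projection gives the splitting.
\end{proof}

An {\it almost holomorphic fibration} is a dominant rational map $X\dashrightarrow T$ which is proper with connected fibres between dense open subsets; $T$ may be a point. Suppose that it contracts a general member $\Lambda$ of $\HH$. The fibre $F\supset\Lambda$ is then smooth with trivial normal bundle, and $\Lambda$ is a general member of a covering family of $F$. By Lemma~\ref{summand},
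\begin{equation}\label{fibre}
N_{\Lambda/X}\cong N_{\Lambda/F}\oplus\OO^{\dim T}.
\end{equation}

\begin{pro}[{\cite[Section~1 and Theorem~2.5]{Hw}}]\label{vmrt}
Let $X\subset\PP^N$ be an $n$-fold with ${\rm Pic}(X)=\ZZ[\OO(1)]$. Let $C_x\subset\PP_*(T_xX)$ consist of the lines $l$ of a covering family through a general point $x$. Then $C_x$ is smooth of dimension $-K_X.l-2$, and its affine tangent space at $l$ is the fibre at $x$ of the ample part of $T_X|_l$. If $\dim C_x\ge(n-1)/2$, then $C_x$ is irreducible and nondegenerate.
\end{pro}

\subsection{Extremal contractions}

\begin{them}\label{mori}
Let $X$ be a projective manifold of dimension $n$.
\begin{enumerate}
\item \cite[Theorem~3.3]{NO} A covering family of lines $l$ with $-K_X.l\ge(n+1)/2$ spans an extremal ray.
\item \cite{W1} If $X$ is Fano of index greater than $n/2+1$, then $\rho_X=1$.
\item \cite{W2} Let $R$ be a $K_X$-negative extremal ray of length $l(R)$, with exceptional locus $Z$. If $F$ is a component of a nontrivial fibre, then $\dim Z+\dim F\ge n+l(R)-1$.
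\item \cite[IV.4.16, IV.3.13.3]{Ko} A proper irreducible covering family of lines defines an almost holomorphic fibration whose general fibres are the classes of points joined by chains of these lines. If the base is a point, then $\rho_X=1$.
\end{enumerate}
\end{them}

\subsection{Globally generated bundles}

Let $E$ be globally generated on $\PP^k$. Griffiths' vanishing theorem \cite[7.3.2]{La} gives
\begin{equation}\label{grif}
H^i(E(t))=0\qquad(i>0,\ t\ge c_1(E)-k).
\end{equation}
The spaces $H^0(l,E(-1)|_l)$ form a vector bundle $W(E)$ of rank $c_1(E)$ on the variety $G=G(2,\CC^{k+1})$ of lines. The corresponding $H^1$ vanishes, so $[W(E)]$ depends additively on $[E]$. If $S$ is the tautological subbundle on $G$, the rule is
\begin{equation}\label{rule}
\OO(2)\mapsto S^*,\quad\OO(1)\mapsto\OO,\quad\OO\mapsto0,\quad
\OO(-q)\mapsto-{\rm Sym}^{q-1}S\otimes\det S\quad(q\ge1).
\end{equation}

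\begin{lem}\label{schub}
Let $p\ge2$ and let $\Omega\subset G$ be an irreducible subvariety. Then $\int_\Omega c(S^*)^{-p}\ne0$.
\end{lem}

\begin{proof}
By Cauchy's identity, the part of $c(S^*)^{-p}$ of degree $d$ is $(-1)^d\sum_{|\lambda|=d}(\dim\mathbb S_\lambda\CC^p)\,\sigma_\lambda$. The partitions have at most two rows, so every Schubert class $\sigma_\lambda$ occurs in this sum with positive coefficient.
\end{proof}

\begin{pro}\label{split}
Let $Q$ be a globally generated bundle of rank $c$ on $\PP^k$, $k\ge2$. Assume that $c(Q)=\prod_{i=1}^c(1+q_ih)$, with integers $q_i\ge0$ and $\sum q_i\le k-1$. Then $Q\cong\bigoplus\OO(q_i)$.
\end{pro}

\begin{proof}
Embed $Q^*$ as a subbundle of a trivial bundle and apply \eqref{grif} to the quotient. This gives
\begin{equation}\label{two}
H^i(Q^*(t))=0\qquad(i\ge2,\ t\ge0).
\end{equation}
We prove the assertion for all nef bundles satisfying \eqref{two}, by induction on $c$. Let $c\ge2$ and $q=\min q_i$.

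We first show that $Q(-q)$ is nef. The manifold $Y=\PP(Q)$ is Fano, since $-K_Y=c\xi+(k+1-\sum q_i)h$. Its nef cone is spanned by $h$ and a class $D=\xi-\theta h$, and the ray killed by $D$ has length at least $2$. Suppose that $\theta<q$. Under the ring isomorphism $H^*(Y)\cong H^*(\PP(\bigoplus\OO(q_i)))$, the class $D$ corresponds to an ample class. Hence $D$ is big and satisfies the hard Lefschetz theorem.

Let $Z$ be a component of largest dimension of the exceptional locus of the ray, and let $f$ be the general fibre dimension of the contraction on $Z$. Then $D^{\dim Z-f+1}[Z]=0$. By Theorem~\ref{mori}~(iii), $\dim Z-f+1\le2\dim Z-\dim Y$. Thus $D^{2\dim Z-\dim Y}[Z]=0$, which contradicts hard Lefschetz. So $Q(-q)$ is nef.

By \eqref{two}, $h^0(Q^*(q))\ge\chi(Q^*(q))=\sum\chi(\OO(q-q_i))>0$. A nonzero map $Q(-q)\to\OO$ is surjective, as $Q(-q)$ is nef on every line. Its kernel $Q'(-q)$ is nef by \cite[Proposition~1.15]{DPS}. The sequence $0\to\OO(-q)\to Q^*\to Q'^*\to0$ shows that $Q'$ satisfies \eqref{two}. Hence $Q'$ splits, and so does $Q$.
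\end{proof}

\section{Normal bundles of covering linear spaces}

The aim of this section is the following classification.

\begin{them}\label{bundle}
Let $\NN$ be an admissible bundle of rank $r\le2k-150$ on $\PP^k$. Put $a=c_1(\NN)$ and $b=r-a$. Then $\NN$ is one of the following:
\begin{itemize}
\item[(a)] $\OO(1)^a\oplus\OO^b$;
\item[(b)] $\NN_0\oplus\OO^{b_0}$, where $\NN_0$ is the kernel of a surjection $\OO(1)^M\to\bigoplus_{i=1}^c\OO(q_i+1)$ with $c\ge1$ and $q_i\ge1$; in this case $c\le b\le k-75$ and $a\ge k-2$;
\item[(c)] $T_{\PP^k}(-1)\oplus\OO(1)^{a-1}\oplus\OO^j$.
\end{itemize}
\end{them}

Throughout the section $E=\NN^*(1)$. Fix a point $x$ at which $\NN$ is generated by sections. On every line through $x$ both $\NN$ and $E$ are nef, so $\NN$ restricts to $\OO(1)^a\oplus\OO^b$. Let $\beta:\widetilde\PP\to\PP^k$ be the blow-up of $x$ and $p:\widetilde\PP\to\PP^{k-1}$ the projection. We obtain bundles $A$ and $B$ of ranks $a$ and $b$ on $\PP^{k-1}$, and an exact sequence
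\begin{equation}\label{AB}
0\to p^*A\otimes\beta^*\OO(1)\to\beta^*\NN\to p^*B\to0.
\end{equation}
On the exceptional divisor it reads $0\to A\to\OO^r\to B\to0$. Hence $A^*$ and $B$ are globally generated and $c(A)c(B)=1$.

If $c_1(A)=0$, then $A$ and $B$ are trivial, and (a) follows from \eqref{AB} and Lemma~\ref{summand}. This happens when $r<k$, because $c(A)c(B)=1$ is then an identity of polynomials. We therefore assume $r\ge k$, so that $k\ge150$.

\subsection{The class in $K(\PP^k)$}

\begin{lem}\label{bezout}
For $i\le k$ we have $0\le c_i(E)\le\binom ri$ and $0\le s_i(E)\le\binom{r+i-1}i$.
\end{lem}

\begin{proof}
The lower bounds follow from global generation. Choose a generically bijective map $E\to\OO(1)^r$ and a surjection $V\otimes\OO\to E$ with $\dim V>r$. Let $\zeta$ be the hyperplane class of the second factor in the products below.

The variety $Z=\{(y,[v]):v(y)=0\}\subset\PP^k\times\PP_*(V)$ has class $\sum c_i(E)h^i\zeta^{r-i}$. The map $E\to\OO(1)^r$ exhibits it as a component of an intersection of $r$ divisors of bidegree $(1,1)$. Hence $(h+\zeta)^r-[Z]$ is effective \cite[12.2]{Ful}, which gives the first bound.

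The same map identifies $\PP(E)$ birationally with $\PP^k\times\PP^{r-1}$, and members of the free system $|\xi|$ become divisors of bidegree $(1,1)$. The number $s_i(E)=\xi^{r-1+i}h^{k-i}$ counts isolated intersection points in the common open set. So it is at most $(h+\zeta)^{r-1+i}h^{k-i}$.
\end{proof}

\begin{pro}\label{short}
There are integers $n_i$ such that $[E]=\sum_{|i|\le24}n_i[\OO(i)]$.
\end{pro}

\begin{proof}
Put $c(z)=\sum_{i\le k}c_i(E)z^i$ and $s(z)=\sum_{i\le k}s_i(E)z^i$. The polynomial $g(z)=c(-z)s(z)-1$ is divisible by $z^{k+1}$. By Lemma~\ref{bezout}, its coefficients are bounded in absolute value by those of $(1+z)^r(1-z)^{-r}$. Evaluating this series at $1/4$, we get
\[
|g(z)|\le3^{-k-1}(5/3)^r<1\qquad(|z|\le1/12),
\]
since $r\le 2k$. Thus $c(z)$ has no zero in this disc, and $c(z)=\prod_{i=1}^k(1+\nu_iz)$ with complex numbers $|\nu_i|<12$.

For $1\le u\le k$, the Riemann--Roch formula gives
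\[
\chi(E(-u))=\frac1{k!}\sum_{i=1}^k\prod_{t=1}^k(\nu_i+t-u).
\]
Bound each factor by $|t-u|+12$. For $25\le u\le k-24$ this yields
\[
|\chi(E(-u))|\le\frac{k\,(u+11)!\,(k-u+12)!}{11!\,12!\,k!}
\le\frac{36!}{11!\,12!\,(k-1)\cdots(k-12)}<1,
\]
because $36!/(11!\,12!)<2\cdot10^{25}<138^{12}$. These $k-48$ integers therefore vanish. The polynomials of degree at most $k$ with these zeros form a space of dimension $49$, spanned by the Hilbert polynomials of the $\OO(i)$ with $|i|\le24$. These line bundles are part of a $\ZZ$-basis of $K(\PP^k)$, so the coefficients are integers.
\end{proof}

\begin{lem}\label{rec}
Let $R(z)=\prod_{i=1}^s(1+\lambda_iz)^{m_i}$, with distinct nonzero $\lambda_i$ and integers $m_i$. If the coefficients of $z^{d+1},\dots,z^{d+s}$ vanish, then $R$ is a polynomial of degree at most $d$. In particular all $m_i\ge0$.
\end{lem}

\begin{proof}
The product of $R'/R$ and $\prod(1+\lambda_iz)$ is a polynomial of degree less than $s$. So each coefficient of $R$ after the first is a linear combination of the preceding $s$ coefficients.
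\end{proof}

By Proposition~\ref{short} we can write
\[
[\NN]=r+([\OO(1)]-1)\,\alpha,\qquad\alpha=\sum_{|i|\le24}m_i[\OO(i)],\qquad\sum m_i=a.
\]
Restricting \eqref{AB} to a hyperplane not containing $x$ gives the same formula on $\PP^{k-1}$, with $[A]$ in place of $\alpha$. Hence, for $R(z)=\prod(1+iz)^{m_i}$,
\[
c(A)\equiv R(h),\qquad c(B)\equiv R(h)^{-1}\pmod{h^{k-1}}.
\]
One of $a$ and $b$ is at most $k-75$, and Lemma~\ref{rec} applies to $R$ or to $R^{-1}$ accordingly.

\subsection{Case where $a\le k-75$}

Here $R$ is a polynomial of degree at most $a$. Thus $\alpha=\sum_{i=1}^a[\OO(-\alpha_i)]$ and $c(A^*)=\prod(1+\alpha_ih)$ for integers $\alpha_i$. This polynomial has nonnegative coefficients, so $\alpha_i\ge0$. We have
\begin{equation}\label{Ea}
[E]=r[\OO(1)]+\sum_i\big([\OO(\alpha_i)]-[\OO(\alpha_i+1)]\big).
\end{equation}

\begin{lem}
We have $\sum\alpha_i\le1$.
\end{lem}

\begin{proof}
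Modulo $z^{k+1}$, the Segre polynomial of $E$ is
\[
(1-z)^{-r}\prod_i\frac{1-(\alpha_i+1)z}{1-\alpha_iz}.
\]
The inverse of each factor in the product has nonnegative coefficients. Multiplying by all these inverses but one, we see that $(1-z)^{-r}(1-z/(1-\alpha_iz))$ has nonnegative coefficients up to degree $k$, for each $i$.

Put $T_l=\binom{r+l-1}l$ and $w_l=T_l^{-1}\sum_{t=1}^l2^{t-1}T_{l-t}$. If some $\alpha_i\ge2$, it follows that $w_l\le1$ for $l\le k$. On the other hand,
\[
w_0=0,\qquad w_{l+1}=(1+2w_l)\frac{l+1}{r+l}.
\]
When $2l\le r+3$ we have $(r+l+3)(r-l+2)\ge(r+l)(r-l+3)$. By induction, $w_l\ge l/(r-l+3)$ for $2l\le r+5$. For $l=\lfloor(r+5)/2\rfloor\le k$ this gives $w_l>1$. Hence every $\alpha_i$ is $0$ or $1$.

Now \eqref{rule} and \eqref{Ea} give $c(W(E))=c(S^*)^{-\sum\alpha_i}$. The rank of $W(E)$ is $b<\dim G$, so Lemma~\ref{schub} applied to $\Omega=G$ completes the proof.
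\end{proof}

If $\sum\alpha_i=0$ we are in case (a). Otherwise $A^*$ is uniform of type $(1,0,\dots,0)$ and has rank less than $k-1$, so $A\cong\OO(-1)\oplus\OO^{a-1}$ \cite[I.3.2.3]{OSS}. Then $B=\OO^r/A$ has a trivial quotient of rank $j=r-a+1-k$. By \eqref{AB} and Lemma~\ref{summand},
\[
\NN\cong\NN_1\oplus\OO(1)^{a-1}\oplus\OO^j,
\]
where $\NN_1$ has rank $k$ and $c(\NN_1)=(1-h)^{-1}$. A generically bijective map $\OO^k\to\NN_1$ has linear determinant, so its cokernel is a line bundle on a hyperplane. This line bundle is trivial because $c_2(\NN_1)=1$. Thus $\NN_1$ is generated by $k+1$ sections, with kernel $\OO(-1)$. This is case (c).

\subsection{Case where $b\le k-75$}

In the same way, $r-\alpha=\sum_{i=1}^b[\OO(\beta_i)]$ and $c(B)=\prod(1+\beta_ih)$, with $0\le\beta_i\le24$. Let $b_q$ be the number of $\beta_i$ equal to $q$, and put $e_q=b_q-b_{q+1}$. Then
\[
[E]\equiv b_0[\OO(1)]-\sum_{q=1}^{24}e_q[\OO(-q)]\pmod{\ZZ[\OO]}.
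\]
By \eqref{rule}, $c(W(E))=\prod_qc({\rm Sym}^{q-1}S\otimes\det S)^{e_q}$. The two Chern classes of $S$ satisfy no relation in degrees less than $k$. So the terms of degrees $b+1,\dots,k-1$ of this product vanish as polynomials in the Chern roots of $S$. Setting both roots equal to $z$ gives $\prod_q(1+(q+1)z)^{qe_q}$, and Lemma~\ref{rec} shows that $e_q\ge0$. We may thus write $\sum e_q[\OO(-q)]=\sum_{i=1}^c[\OO(-q_i)]$, where $b_0+\sum q_i=b$.

By \eqref{grif}, $h^0(\NN^*)=\chi(E(-1))=b_0$. Hence $\NN=\NN_0\oplus\OO^{b_0}$. The bundle $E_0=\NN_0^*(1)$ is globally generated, and $h^0(E_0)=\chi(E_0)={\rm rk}\,E_0+c$. Write $Q^*$ for the kernel of $H^0(E_0)\otimes\OO\to E_0$. Then $Q$ is globally generated of rank $c$ and $[Q]=\sum[\OO(q_i)]$. Proposition~\ref{split} gives
\begin{equation}\label{res}
0\to\bigoplus_{i=1}^c\OO(-q_i)\to H^0(E_0)\otimes\OO\to E_0\to0.
\end{equation}
If $c=0$ we are in case (a). If $c\ge1$, some $\beta_i$ is positive. Then $c(A)=c(B)^{-1}$ has a nonzero term of degree $k-2$, so $a\ge k-2$. This is case (b), and Theorem~\ref{bundle} is proved.

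\section{Projective manifolds swept out by $k$-planes with $k\ge n/3+50$}

We now prove Theorem~\ref{main}. Let $\HH$ be the given family and put $\NN=N_{\Lambda/X}$. Its rank $r=n-k$ is at most $2k-150$, so Theorem~\ref{bundle} applies.

\begin{lem}
In cases {\rm (a)} and {\rm (c)}, $\NN$ has no summand $\OO(1)$.
\end{lem}

\begin{proof}
Let $t$ be the number of such summands, and let $H\subset\Lambda$ be a hyperplane. We have $H^1(\NN(-1))=0$ and $h^0(\NN(-1))=h^0(\NN(-1)|_H)=t$. So the $k$-planes of $X$ containing $H$ form a $t$-dimensional family near $\Lambda$. They all lie in the intersection $L$ of the embedded tangent spaces of $X$ along $H$, and $\dim L=k+h^0(\NN(-1)|_H)=k+t$. Hence they fill $L$, and maximality gives $t=0$.
\end{proof}

\subsection{Case (a)}

Now $\NN$ is trivial. Let $\HH^\circ\subset\HH$ be the open set of planes with trivial normal bundle. It is smooth of dimension $r$, and $e$ is \'etale on $\pi^{-1}(\HH^\circ)$. If $y\in\Lambda\in\HH^\circ$, the lines of $\Lambda$ through $y$ form a connected component of the scheme of lines of $X$ through $y$, because the latter has tangent spaces of dimension $k-1$ there. Hence distinct members of $\HH^\circ$ share at most one point.

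\begin{pro}
At most two members of $\HH^\circ$ pass through any point of $X$.
\end{pro}

\begin{proof}
Suppose that three distinct members $\Lambda,\Lambda_1,\Lambda_1'$ contain $y$. Choose a line $l\subset\Lambda$ through $y$. Let $C$ be the component of $e^{-1}(l)$ through $(y,\Lambda_1')$, and let $(z,\Lambda_2)$ be a general point of $C$.

Consider the triples $(y',z',\Lambda')\in\Lambda_1\times\Lambda_2\times\HH$ with $y',z'\in\Lambda'$. They form a projective set of dimension at least $(r+2k)-2r>0$ at $(y,z,\Lambda)$. Normalize a curve in it through this point. The lines $y'z'$ then form a geometrically ruled surface $f:Y\to X$ having $l$ as a fibre. It has distinct sections $\Gamma_1,\Gamma_2$ with $f(\Gamma_i)\subset\Lambda_i$. The section $\Gamma_1$ is not contracted by $f$. Otherwise $y'$ would be constant, hence so would $\Lambda'$ by \'etaleness, and so would $z'\in\Lambda\cap\Lambda_2$.

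The plane $\Lambda_i$ lifts $\Gamma_i$ to a curve $\widetilde\Gamma_i\subset Y\times_XU$, along which the projection to $Y$ is \'etale. Let $\rho_i:Y_i\to Y$ be a desingularization of the component containing $\widetilde\Gamma_i$, isomorphic over its smooth locus. Then $\widetilde\Gamma_i^2=\Gamma_i^2$. The map $g_i:Y_i\to\HH$ contracts $\widetilde\Gamma_i$, and it is not constant since $l\not\subset\Lambda_i$. Let $L_i$ be the pull-back of an ample class by $g_i$. By the Hodge index theorem $\Gamma_i^2\le0$, with equality only if $L_i$ is numerically proportional to $\widetilde\Gamma_i$.

On a ruled surface $(\Gamma_1-\Gamma_2)^2=0$, so $\Gamma_1^2+\Gamma_2^2=2\Gamma_1.\Gamma_2\ge0$. All three numbers therefore vanish. It follows that $L_2.\rho_2^*\Gamma_1$, which is a multiple of $\Gamma_2.\Gamma_1$, is zero. Thus $g_2$ contracts every curve over $\Gamma_1$.

The component resolved by $Y_2$ contains $C$, hence the point $(y,\Lambda_1')$, and $\rho_2$ is \'etale there. The curve over $\Gamma_1$ through this point is contracted to $\Lambda_1'$. So $f(\Gamma_1)\subset\Lambda_1\cap\Lambda_1'=\{y\}$, a contradiction.
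\end{proof}

This proves (i). Suppose also that $\rho_X=1$ and $X\ne\Lambda$. If $e$ is birational, it is an open immersion on $\pi^{-1}(\HH^\circ)$. A divisor of $\HH^\circ$ then gives a nonzero effective divisor of $X$ disjoint from a general $\Lambda$, which is impossible. If $e$ has degree two, the associated normal double cover of $X$ is unramified over $\Lambda$, since each point of $\Lambda$ has an unramified preimage. Its branch divisor is then empty. This is impossible too, because the Fano manifold $X$ is simply connected.

\subsection{Case (b)}

A line $l\subset\Lambda$ satisfies $-K_X.l=k+1+a\ge2k-1>n/2+1$. By Theorem~\ref{mori}~(i) and (ii), it spans an extremal ray whose contraction has a general fibre of Picard number $1$. In view of \eqref{fibre}, we may replace $X$ by this fibre and $\PP^N$ by its span.

\begin{lem}
We have $b_0=0$.
\end{lem}

\begin{proof}
Let $x\in\Lambda$ be general. The variety $C_x\subset\PP^{n-1}$ has dimension $n-1-b\ge(n-1)/2$, so it is smooth, irreducible and nondegenerate by Proposition~\ref{vmrt}. A surjection $\NN\to\OO$ kills the ample part of $T_X|_l$ for each line $l\subset\Lambda$ through $x$. It therefore defines a hyperplane tangent to $C_x$ along $\PP_*(T_x\Lambda)$. By Zak's theorem on tangencies \cite[I.1.8]{Za}, the contact locus of a hyperplane has dimension less than the codimension $b$ of $C_x$. This contradicts $b\le k-75$.
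\end{proof}

\begin{pro}
$X$ is a complete intersection of degrees $d_i=q_i+1$.
\end{pro}

\begin{proof}
Let $I\subset J$ be the ideal sheaves of $X$ and $\Lambda$ in $\PP^N$. We claim that $H^0(J(1))\to H^0(E)$ is bijective, where $E=\NN^*(1)$ has the resolution \eqref{res}.

A nonzero functional on $H^0(E)$ gives a section of $\bigoplus\OO(q_i)$, which vanishes at some point $y$ because $c\le k$. The functional then factors through the fibre $E_y$, so it cannot kill a subspace generating $E$. This proves surjectivity. A nonzero element of the kernel vanishes on $X$ to some finite order $t\ge2$ along $\Lambda$, and gives a nonzero section of $({\rm Sym}^tE)(1-t)$. The Koszul resolution obtained from \eqref{res} has length at most $c<k$ and shows that there is no such section. This proves the claim.

Consequently $X$ has codimension $c$ and $I/IJ\cong\bigoplus\OO_\Lambda(-d_i)$. As $X$ and $\Lambda$ are smooth, $IJ^t/IJ^{t+1}$ is the kernel of ${\rm Sym}^{t+1}(J/J^2)\to{\rm Sym}^{t+1}\NN^*$. It has a Koszul resolution by at most $c<k$ sums of line bundles, so all its twists have vanishing $H^1$. Hence the generator of $\OO_\Lambda(-d_i)$ lifts to a section of $I(d_i)$ on the formal completion of $\PP^N$ along $\Lambda$. A formal section of $\OO(d_i)$ along a linear space of positive dimension is a homogeneous polynomial, as one sees by expanding in the normal coordinates.

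We obtain forms $f_1,\dots,f_c$ that vanish on $X$ and generate $I$ near $\Lambda$. Every component of their zero scheme has codimension at most $c\le k$, so it meets $\Lambda$. This scheme is therefore an irreducible, generically reduced complete intersection, and it equals $X$.
\end{proof}

The number $c_k(E)$ is the complete symmetric polynomial of degree $k$ in $q_1,\dots,q_c$. Lemma~\ref{bezout} gives
\begin{equation}\label{deg}
q_i^k\le\binom rk,\qquad\binom{c+k-1}k\le\binom rk,\qquad r=\dim F-k.
\end{equation}
Since $\binom rk<4^k$, we get $d_i\le4$ and $c\le r-k+1$. This proves (ii).

\subsection{Case (c)}

Now $\NN\cong T_\Lambda(-1)\oplus\OO^{n-2k}$, and $-K_X.l=k+2$ for lines $l\subset\Lambda$. Apply Theorem~\ref{mori}~(iv) to the lines contained in members of $\HH$, and let $F$ be a general fibre. Statement (iii) follows from the next lemma.

\begin{lem}
$F$ has Picard number $1$.
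\end{lem}

\begin{proof}
We use induction on $n$. The case $F=X$ is part of Theorem~\ref{mori}~(iv). Otherwise the induction hypothesis gives an almost holomorphic fibration of $F$ whose general fibre $F'$ has Picard number $1$. By \eqref{fibre}, $\dim F'\ge2k$.

Suppose that $F'\ne F$. Then some line $l\subset F$ of the family meets $F'$ at a point $x$ and is not contained in $F'$. Since $-K_F.l=k+2$, its deformations in $F$ through $x$ sweep out a cone of dimension at least $k+1$. All curves on this cone are numerically proportional to $l$ in $F$. As $\dim F<3k$, one of them lies in $F'$. But a suitable divisor on the base pulls back to a divisor of $F$ that misses $F'$ and meets $l$. This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}. We record a further property of case (c).

\begin{lem}\label{disj}
Let $\Lambda\subset X$ have normal bundle $T_\Lambda(-1)\oplus\OO^j$, and let $y\in\Lambda$. The scheme of lines of $X$ through $y$ is smooth of dimension $k$ along $D=\PP_*(T_y\Lambda)$, and the divisor $D$ has trivial normal bundle in it. Two distinct planes of this kind share at most one point.
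\end{lem}

\begin{proof}
The lines of $\Lambda$ are free, which gives smoothness. The normal space of $D$ at $l$ is $H^0(N_{\Lambda/X}|_l(-y))$, and it is spanned by the section of $N_{\Lambda/X}$ vanishing at $y$. If a second such divisor $D'$ met $D$, then $\OO(D)$ would be both ample and trivial on $D\cap D'$, which has dimension $k-2>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hart}]
If $N\le2n-4$, then $b_2=b_4=1$ by Barth's theorem \cite{Ba}. After passing to a maximal family, we only have to exclude case (iii). Let $C$ be the component of $C_x$ containing the divisor $D$ of Lemma~\ref{disj}. By \cite{AC},
\[
-K_C\equiv p_*{\rm ev}^*{\rm ch}_2(T_X)+\tfrac k2\,c_1(\OO_C(1)),
\]
where $p$ and ${\rm ev}$ are the projections of the universal line over $C$. Also $p_*{\rm ev}^*h^2=c_1(\OO_C(1))$. If $b_4=1$, then $-K_C$ is thus proportional to $c_1(\OO_C(1))$, and restriction to $D$ shows that the ratio is $k$. By \cite{KO}, $C$ is a quadric or a projective space. Neither contains a divisor with trivial normal bundle.
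\end{proof}

\section{Linear sections of Grassmann varieties of lines}

In this section we prove Theorem~\ref{class}. If $r\le13k/12$, then $\binom rk\le12^{r-k}(13/12)^r<2^k$, so \eqref{deg} settles case (ii).

In case (iii) we replace $X$ by $F$. Thus $X$ is Fano with ${\rm Pic}(X)=\ZZ[\OO(1)]$, and
\[
n=2k+j,\qquad r=k+j,\qquad0\le j\le k/12,\qquad k\ge150.
\]
Put $m=\lfloor k/6\rfloor$, so that $m\ge2j$ and $m\ge25$. Let $\HH^\circ\subset\HH$ be the set of planes with normal bundle $T(-1)\oplus\OO^j$. It is open, because this bundle is rigid. It is smooth of dimension $r+1$, and $e$ is smooth of relative dimension $1$ on $\pi^{-1}(\HH^\circ)$. Let $X^{\rm bad}$ be the union of the members of $\HH\setminus\HH^\circ$.

\subsection{Degenerate planes}

\begin{lem}\label{zeros}
Let $E$ be a globally generated bundle on $\PP^k$ with $[E]=(r+1)[\OO(1)]-[\OO(2)]$. Let $\sigma$ be a nonzero section of $E(-1)$ on a linear subspace of $\PP^k$. Then the zero locus of $\sigma$ has dimension less than $3r/4$.
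\end{lem}

\begin{proof}
Put $\mu=\lceil r/2\rceil$. We have $s_i(E)=\binom{r+i}i-2\binom{r+i-1}{i-1}$, so
\[
\frac{s_\mu(E)}{s_{\mu-1}(E)}=\frac{(r+\mu-1)(r-\mu)}{\mu(r-\mu+1)}<3.
\]
We first deduce the following.

\smallskip
$(*)$ {\it Let $t\in\{1,2\}$, and let $\tau$ be a section of $E(-t)$ on a linear subspace, with $\tau(y)\ne0$. The lines through $y$ on which $\tau$ has at least $3-t$ distinct zeros form a family of dimension at most $\mu-2$.}
\smallskip

Otherwise there is a family $Y\to T$ of such lines, with $T$ smooth and projective of dimension $\mu-1$ and $Y\to\PP^k$ generically finite onto its image. After an alteration of $T$, we may assume that $3-t$ of the zeros are given by distinct sections of $Y\to T$. Each is disjoint from the section contracted to $y$, and so has class $h$. Dividing by them, we find that $\xi-3h$ is effective on $\PP(E_Y)$. Intersecting with the nef class $\xi$ repeatedly gives $s_\mu(E)\ge3s_{\mu-1}(E)$. This contradiction proves $(*)$.

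Now let $Z$ be a component of the zero locus of $\sigma$, of dimension $z\ge3r/4$. If $Z$ is not linear, $\sigma$ is nonzero at a general point $y$ of its secant variety. The secant lines through $y$ form a family of dimension at least $2z+1-k\ge r/2+1$, contrary to $(*)$. So $Z$ is linear.

Let $P$ be the span of $Z$ and a point $y$ with $\sigma(y)\ne0$. Dividing $\sigma|_P$ by the equation of $Z$ gives a section $\tau$ of $E(-2)|_P$. By $(*)$, its zero locus has dimension at most $\mu-2$. Choose a linear subspace $L\subset P$ of dimension $z+2-\mu$ on which $\tau$ has no zero. The lines of $P$ meeting $L$ form a variety $\Omega$ of dimension $2z+2-\mu>r$.

On $\Omega$, multiplication by $\tau$ makes $S^*$ a subbundle of $W(E)$. The quotient has rank $r-3$, and by \eqref{rule} its Chern class is $c(S^*)^{-2}$. This contradicts Lemma~\ref{schub}.
\end{proof}

\begin{pro}\label{bad}
$X^{\rm bad}$ has codimension at least $m+3$ in $X$.
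\end{pro}

\begin{proof}
Consider a component of codimension $q$, and a general member $\Lambda_0$ of an irreducible subfamily of $\HH\setminus\HH^\circ$ covering it. By generic smoothness, the sections of its normal bundle $\NN_0$ generate a subsheaf of corank at most $q$.

Choose a smooth curve germ $(\Lambda_t)$ through $\Lambda_0$ with $\Lambda_t\in\HH^\circ$ for $t\ne0$, and let $\NN_t$ be the normal bundles. For $t\ne0$ the space $H^1(\NN_t^*(-1))$ is one-dimensional. Take a class on the total space which generates it for $t\neq 0$ and is not divisible by $t$. We obtain a family of nonsplit extensions
\[
0\to\NN_t^*\to M_t\to\OO(1)\to0.
\]
For $t\ne0$, $M_t$ is trivial by the Euler sequence. Hence $h^0(M_0)\ge r+1$. The bundle $M_0$ is not trivial, since $\Lambda_0\notin\HH^\circ$.

Write $M_0=\OO^s\oplus M$, where $M\ne0$ has no trivial summand. The sections of $\NN_0$ lift to $M_0^*$, so the sections of $M^*$ generate a subsheaf of corank at most $q+1$. They pair to zero with the sections of $M$, which therefore generate a subsheaf of rank at most $q+1$. Moreover $h^0(M)\ge{\rm rk}\,M$ and $c_1(M)=0$. Since $M$ is not trivial, its sections are dependent at a general point. Thus some nonzero $\sigma\in H^0(M_0)$ vanishes at that point, and its zero locus has dimension at least $k-q-1$.

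Let $\ell\in H^0(\OO(1))$ be the image of $\sigma$. The linear space $\{\ell=0\}$ contains the zero locus of $\sigma$, and on it $\sigma$ is a section of $\NN_0^*$. This section is nonzero, for otherwise $\sigma/\ell$ would split the extension. Lemma~\ref{zeros}, applied to $E=\NN_0^*(1)$, gives $k-q-1<3r/4$. Hence
\[
q>\frac{k-3j}4-1\ge\frac{3k}{16}-1>\frac k6+2.\qedhere
\]
\end{proof}

\subsection{The planes through a point}

Put $X^\circ=X\setminus X^{\rm bad}$ and $U^\circ=e^{-1}(X^\circ)$. For $x\in X^\circ$, the planes through $x$ form a smooth complete curve $\HH_x\subset\HH^\circ$. It is connected, because $X^\circ$ is simply connected and $U^\circ$ is irreducible.

Let $\HH^+\subset\HH^\circ$ be the open set of planes that meet $X^{\rm bad}$ in codimension greater than $m$. By Proposition~\ref{bad} and the smoothness of $e$, its complement has codimension at least $3$. Take $\Lambda\in\HH^+$ and an $m$-plane $P\subset\Lambda\cap X^\circ$. We may choose $P$ through any given point of $\Lambda\cap X^\circ$.

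The smooth family of curves $e^{-1}(P)\to P$ has the section $\Sigma=P\times\{\Lambda\}$. Its normal bundle is the kernel $\OO(-1)$ of $H^0(N_{\Lambda/X})\otimes\OO\to N_{\Lambda/X}$. Over a line, a smooth pointed family of curves of positive genus is constant, and its section has trivial normal bundle. Hence $\HH_x\cong\PP^1$. It follows that $e^{-1}(P)$ is the blow-up of a projective space $\Pi\cong\PP^{m+1}$ at a point $o$, with exceptional divisor $\Sigma$, and that $\pi$ induces a morphism $\Pi\to\HH^\circ$. Fix a hyperplane $P'\subset\Pi$ not containing $o$; it maps isomorphically onto $P$.

Put $D=T_{U/\HH}\subset e^*T_X$. Differentiating a normal vector field at its zero gives a homomorphism
\[
\delta:T_{U/X}\otimes D\to e^*T_X/D
\]
on $\pi^{-1}(\HH^\circ)$. On each plane it is the inclusion of $T(-1)$ in the normal bundle. Its cokernel $\mathscr R$ is thus a vector bundle of rank $j$.

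\begin{pro}\label{quasi}
For $x\in P$, the normal bundle of $\HH_x$ in $\HH^\circ$ is $\OO(1)^r$. Moreover $[\mathscr R|_{P'}]=j[\OO(2)]$.
\end{pro}

\begin{proof}
On $e^{-1}(P)$ consider the map $D\to e^*N_{\Lambda/X}$. It is injective on fibres outside $\Sigma$, by Lemma~\ref{disj}. It vanishes on $\Sigma$, where its derivative is $\pm\delta$. Hence
\[
Q=e^*N_{\Lambda/X}/D(\Sigma)
\]
is a globally generated vector bundle of rank $j$. It is trivial on $\Sigma$, so it descends to $\Pi$.

On $P'$ we have $T_{U/X}\cong\OO(1)$ and $[D]=[N_{\Lambda/X}]-[Q]$. Also $N_{\Lambda/X}(1)\cong T_\Lambda\oplus\OO(1)^j$. Substituting in $[\mathscr R]=[T_\Lambda]+[N_{\Lambda/X}]-[D]-[D(1)]$ gives
\begin{equation}\label{key}
[\mathscr R]+j[\OO(1)]=[Q]+[Q(1)]\quad\text{in }K(P').
\end{equation}
Both sides are classes of bundles of rank $2j\le m$, so their Chern polynomials agree as polynomials. If $\gamma_1,\dots,\gamma_j$ are the Chern roots of $Q$, then $1$ occurs at least $j$ times among the numbers $\gamma_i$ and $\gamma_i+1$. Hence each $\gamma_i$ is $0$ or $1$. By Proposition~\ref{split}, $Q\cong\OO(1)^{j-s}\oplus\OO^s$ on $\Pi$ for some $s$. The degree of $D$ on $\HH_x$ is $-(r-s)$, so $s$ does not depend on $P$.

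For $x\in X^\circ$, let $A_x\subset T_x^*X$ be the space of covectors that kill all the planes of $\HH_x$. For $x\in P$ we have $A_x=H^0(\HH_x,Q^*)$, so these spaces form a trivial bundle of rank $s$ on $P$. Since $P$ can be taken through a general point, $s$ is the generic dimension of $A_x$. By semicontinuity the $A_x$ form a subbundle of $\Omega_X$ near $P$. It extends to a saturated subsheaf of $\Omega_X$ whose determinant has degree $0$ on a line, and is therefore trivial. This gives a nonzero holomorphic $s$-form on a Fano manifold, so $s=0$.

The normal bundle of $\HH_x$ is $(T_xX\otimes\OO)/D$. It is globally generated of rank $r$ and degree $r$, and it has no trivial quotient because $A_x=0$. So it is $\OO(1)^r$. The last assertion follows from \eqref{key}.
\end{proof}

\subsection{The map to the Grassmann variety}

We use two standard facts on linear subspaces of positive dimension in a projective space \cite{HM}, \cite[Chapters~IV and V]{Ha}. First, meromorphic functions on a connected neighbourhood are rational. In particular, holomorphic sections on such a neighbourhood of a vector bundle on the projective space extend to global sections. Second, formal sections of an algebraic vector bundle defined on a Zariski neighbourhood extend to that neighbourhood.

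\begin{pro}\label{proj}
There is an open immersion $\HH^\circ\subset\PP_*(V)$, with $\dim V=r+2$, under which every $\HH_x$, $x\in X^\circ$, is a line.
\end{pro}

\begin{proof}
Consider all smooth rational curves in $\HH^\circ$ with normal bundle $\OO(1)^r$. Their universal family has dimension $2r+1$. Its tangent map to $\PP_*(T_{\HH^\circ})$ is \'etale, since no nonzero normal vector field has a double zero. By Proposition~\ref{quasi}, this family contains $U^\circ\cap\pi^{-1}(\HH^+)$. The tangent map embeds this subset, and it is linear on each $\Lambda\cap X^\circ$. So it has a holomorphic inverse on a Euclidean neighbourhood of the image.

In local coordinates on $\HH^+$, this inverse assigns to a point $\Lambda$ and a tangent vector $v$ the acceleration, modulo $v$, of the corresponding curve. For fixed $\Lambda$ this is a section of $T_{\PP^r}(1)$ on a neighbourhood of $\Lambda\cap X^\circ$ in $\PP^r=\PP_*(T_\Lambda\HH)$. The set $\Lambda\cap X^\circ$ is connected and contains a line. Hence the section extends uniquely to $\PP^r$ and is given by quadratic forms in $v$. These depend holomorphically on $\Lambda$. We obtain a holomorphic projective connection on $\HH^+$, and it extends to $\HH^\circ$ by Hartogs' theorem. All the curves $\HH_x$ are geodesics.

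The Weyl tensor of this connection is a section of $T_{\HH^\circ}\otimes\Omega_{\HH^\circ}^{\otimes3}$. This bundle is negative on a general $\HH_x$, where the tangent bundle is $\OO(2)\oplus\OO(1)^r$. So the tensor vanishes and the connection is flat. The $\PP^1$-fibration $U^\circ$ over $X^\circ$ is simply connected, hence so are $\pi^{-1}(\HH^\circ)$ and $\HH^\circ$. There is therefore a developing map $\phi:\HH^\circ\to\PP_*(V)$. It is a local biholomorphism sending each $\HH_x$ isomorphically onto a line.

Near such a line $\phi$ has an inverse, which extends to a rational map $\PP_*(V)\dashrightarrow\HH$. This generically finite map has the holomorphic section $\phi$, so it is birational. Thus $\phi$ is algebraic, birational and \'etale, that is, an open immersion.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{class}]
The morphism $\Pi\to\HH^\circ\subset\PP_*(V)$ sends the lines through $o$ isomorphically to lines, so it is a linear embedding. Hence $\Delta=\PP_*(V)\setminus\HH^\circ$ has dimension at most $r-m-1$.

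The subspaces $H^0(T_\Lambda(-1))\subset H^0(N_{\Lambda/X})$ form a subbundle $\mathscr D\subset T_{\HH^\circ}$. We have $\PP_*(\mathscr D)=\pi^{-1}(\HH^\circ)$, and $\mathscr R$ is the pull-back of $R=T_{\HH^\circ}/\mathscr D$. The bundle $R(-1)$ is a quotient of $T_{\PP_*(V)}(-1)$, so it is globally generated. Propositions~\ref{split} and \ref{quasi} show that $R(-2)$ is trivial on $P'$. As $H^1(P',\OO(t))=0$ for all $t$, a frame extends to the formal neighbourhood of $P'$, and then to $j$ sections on $\HH^\circ$. Their determinant is a regular function on $\HH^\circ$, hence a nonzero constant. Thus $R\cong\OO(2)^j$.

Since $H^0(\HH^\circ,\Omega(2))=\bigwedge^2V^*$, the subbundle $\mathscr D$ is defined by $j$ skew forms $\omega_i$ on $V$. The linear forms $\omega_i(v,\cdot)$ are independent for every $[v]\in\HH^\circ$. Let $X'\subset G(2,V)$ be the scheme cut out by the corresponding $j$ hyperplanes. All its components have dimension at least $2r-j=n$.

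The lines of $X'$ that meet $\HH^\circ$ form a smooth irreducible open subset of dimension $n$, namely the image of the smooth morphism $e':\PP_*(\mathscr D)\to X'$. The lines contained in $\Delta$ form a set of dimension at most $2(r-m-1)-2\le n-4$. Hence $X'$ is an irreducible normal complete intersection in $G(2,V)$.

The morphism $\psi:X^\circ\to X'$, $x\mapsto\HH_x$, is injective by Lemma~\ref{disj}, so it is an open immersion. We have $e'=\psi\circ e$ on $U^\circ$, and the complement of $U^\circ$ in $\PP_*(\mathscr D)$ has codimension at least $2$. It follows that $X'\setminus\psi(X^\circ)$ has codimension at least $2$. Finally, $\psi$ takes a line of $P$ to a pencil of lines, so $\psi^*\OO_{X'}(1)\cong\OO_{X^\circ}(1)$. The normal polarized varieties $(X,\OO(1))$ and $(X',\OO(1))$ therefore have the same section ring, and they are isomorphic.
\end{proof}

\begin{thebibliography}{DGZ}
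\bibitem[APW]{APW} V. Ancona, T. Peternell, J. A. Wi\'sniewski, {\it Fano bundles and splitting theorems on projective spaces and quadrics}, Pacific J. Math. 163 (1994).
\bibitem[AC]{AC} C. Araujo, A.-M. Castravet, {\it Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. 134 (2012).
\bibitem[Ba]{Ba} W. Barth, {\it Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970).
\bibitem[BV]{BV} W. Barth, A. Van de Ven, {\it A decomposability criterion for algebraic $2$-bundles on projective spaces}, Invent. Math. 25 (1974).
\bibitem[BI]{BI} M. C. Beltrametti, P. Ionescu, {\it On manifolds swept out by high dimensional quadrics}, Math. Z. 260 (2008).
\bibitem[dCM]{dCM} M. A. de Cataldo, L. Migliorini, {\it The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider, {\it Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).
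\bibitem[DGZ]{DGZ} R. Du, Y. Gao, D. Zhang, {\it Ellia's conjecture on uniform vector bundles on projective space}, arXiv:2612.30087.
\bibitem[Fe]{Fe} T. Fedorov, {\it On projective varieties of degree less than their dimension}, arXiv:2612.15357.
\bibitem[Ful]{Ful} W. Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Ha]{Ha} R. Hartshorne, {\it Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.
\bibitem[HM]{HM} H. Hironaka, H. Matsumura, {\it Formal functions and formal embeddings}, J. Math. Soc. Japan 20 (1968).
\bibitem[Hw]{Hw} J.-M. Hwang, {\it Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes 6, 2001.
\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, {\it Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).
\bibitem[Ko]{Ko} J. Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.
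\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[NO]{NO} C. Novelli, G. Occhetta, {\it Projective manifolds containing a large linear subspace with nef normal bundle}, Michigan Math. J. 60 (2011); arXiv:0712.3406.
\bibitem[OSS]{OSS} C. Okonek, M. Schneider, H. Spindler, {\it Vector bundles on complex projective spaces}, Birkh\"auser, 1980.
\bibitem[Sa]{Sa} E. Sato, {\it Projective manifolds swept out by large-dimensional linear spaces}, Tohoku Math. J. 49 (1997), 299--321.
\bibitem[Su]{Su} T. Suzuki, {\it On manifolds swept out by high dimensional hypersurfaces}, J. Pure Appl. Algebra 219 (2015).
\bibitem[Wa]{Wa} K. Watanabe, {\it On projective manifolds swept out by cubic varieties}, arXiv:1010.2300.
\bibitem[W1]{W1} J. A. Wi\'sniewski, {\it On a conjecture of Mukai}, Manuscripta Math. 68 (1990).
\bibitem[W2]{W2} J. A. Wi\'sniewski, {\it On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991).
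\bibitem[W3]{W3} J. A. Wi\'sniewski, {\it On deformation of nef values}, Duke Math. J. 64 (1991).
\bibitem[Ye]{Ye} Y.-G. Ye, {\it On Fano manifolds with normal projective connections}, Internat. J. Math. 5 (1994).
\bibitem[Za]{Za} F. L. Zak, {\it Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.
\end{thebibliography}

\end{document}
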